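# The exponential law for test function spaces: necessary and sufficient conditions for arbitrary weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kriegl, Michor and Rainer proved the exponential law for four families of ultradifferentiable test functions, for weakly log-convex weights of moderate growth. We determine exactly when the law holds, for arbitrary positive weight sequences and weight matrices, in both the Beurling and the Roumieu case. For the $L^p$ classes we also show that the isomorphism is topological, and we solve the tensor product problem posed by these authors.

## 1. Introduction

Write $f^\vee(x)(y)=f(x,y)$. The *exponential law* for a class $\mathcal A$ says that $f\mapsto f^\vee$ is a bornological isomorphism
$$\mathcal A(E\times F,G)\cong\mathcal A(E,\mathcal A(F,G)).\tag{EL}$$
Here $E,F,G$ are convenient (Mackey complete locally convex) spaces. We omit the target when it is $\mathbb R$.

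### Known results

Kriegl, Michor and Rainer [KMR] proved (EL) for the global Denjoy–Carleman classes $\mathcal B^{[M]}$, the Gelfand–Shilov classes $\mathcal S^{[M]}_{[L]}$, the Sobolev–Denjoy–Carleman classes $W^{[M],p}$ and the compactly supported classes $\mathcal D^{[M]}$. They assume that $k!M_k$ and $k!L_k$ are log-convex and have moderate growth. For $\mathcal B^{[M]}$ they allow $c^\infty$-open domains. For $W^{[M],p}$ and $\mathcal D^{[M]}$ all three spaces are finite dimensional. Their counterexamples without moderate growth concern weakly log-convex non-quasianalytic Roumieu classes, in some cases under further hypotheses.

Local classes are treated in [KMR2] and, for weight matrices, by Schindl [S]. Nikitin [N] proved exponential laws for weighted $C^{k,l}$ spaces.

Debrouwere, Neyt and Vindas proved kernel theorems for Gelfand–Shilov spaces [DNV1]. They also characterized inclusions between such spaces on $\mathbb R^d$ when the smaller space has log-convex weights [DNV2]. Combined with Proposition 2 below, that characterization can be used to prove necessity of moderate growth for log-convex weights. Our characterization needs no convexity.

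### New results

A *weight matrix* is a family $\mathfrak M=(M^\lambda)_{\lambda>0}$ of positive sequences with $M^\lambda\le M^\mu$ for $\lambda\le\mu$. The notion comes from [RS1], but **we assume nothing else**. A single sequence is a constant family. Put
$$m^\lambda_k=\lambda^k\,k!\,M^\lambda_k,$$
and define $l^\lambda$ in the same way from a second matrix $\mathfrak L$. We abbreviate quantifiers as follows.

| Symbol | Roumieu case | Beurling case |
|---|---|---|
| $[\lambda]$ | $\exists\lambda$ | $\forall\lambda$ |
| $[\lambda,\mu]$ | $\forall\lambda\,\exists\mu$ | $\forall\mu\,\exists\lambda$ |

Let $a^c$ denote the largest log-convex minorant of a positive sequence $a$. Our condition is
$$[\lambda,\mu]\ \exists C\ \forall j,k:\quad (m^\lambda)^c_{j+k}\le C\,(m^\mu)^c_j\,(m^\mu)^c_k.\tag{MG}$$
For a single sequence, it says that the log-convex minorant of $k!M_k$ has moderate growth. Throughout, $1\le p<\infty$.

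**Theorem A.** *Let $\mathcal A$ be one of $\mathcal B^{[\mathfrak M]}$, $\mathcal S^{[\mathfrak M]}_{[\mathfrak L]}$, $W^{[\mathfrak M],p}$, $\mathcal D^{[\mathfrak M]}$, and suppose $\mathcal A(\mathbb R)\ne\{0\}$. The following are equivalent.*

1. *(EL) holds for all convenient $E,F,G$. For $W$ and $\mathcal D$, the spaces $E,F$ are finite dimensional and $G$ is arbitrary.*
2. *$\mathcal A(\mathbb R^2)=\mathcal A(\mathbb R,\mathcal A(\mathbb R))$ as sets.*
3. *$\{0\}\ne\mathcal A(\mathbb R^2)\subseteq\mathcal A(\mathbb R,\mathcal A(\mathbb R))$ as sets.*
4. *$\mathfrak M$ satisfies (MG), and in the Gelfand–Shilov case so does $\mathfrak L$.*

On general open sets the answer is different. Let $\Omega=(0,1)\setminus\{1/n:n\ge2\}$.

**Theorem B.** *For $\mathcal A=\mathcal B^{[\mathfrak M]}$ the following are equivalent.*

1. *$\mathcal A(U\times V,G)\cong\mathcal A(U,\mathcal A(V,G))$ bornologically, for all $c^\infty$-open subsets $U,V$ of convenient spaces and all convenient $G$.*
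2. *$\mathcal A(\Omega\times\Omega)=\mathcal A(\Omega,\mathcal A(\Omega))$ as sets.*
3. *$[\lambda,\mu]\ \exists C\ \forall j,k$: $\ m^\lambda_{j+k}\le Cm^\mu_jm^\mu_k$ and $m^\lambda_jm^\lambda_k\le Cm^\mu_{j+k}$.*

For seminorms $\sigma,\tau$ on two vector spaces, the *Chevet–Saphar seminorm* on their tensor product (see [DF]) is
$$\delta_{\sigma,\tau}(u)=\inf_{u=\sum f_\nu\otimes g_\nu}\ \sup_{\|\gamma\|_{\ell^p}\le1}\sigma\Big(\sum_\nu\gamma_\nu f_\nu\Big)\cdot\Big(\sum_\nu\tau(g_\nu)^p\Big)^{1/p}.$$

**Theorem C.** *Let $\mathcal A=W^{[\mathfrak M],p}$, where $\mathcal A(\mathbb R)\ne\{0\}$ and $\mathfrak M$ satisfies (MG).*

*(a) (EL) is a topological isomorphism for every convenient $G$. For a single sequence and $G=\mathbb R^n$, this also holds with the topology that [KMR, §6] puts on the iterated space.*

*(b) $\mathcal A(\mathbb R^d)\otimes\mathcal A(\mathbb R^{d'})$ is dense in $\mathcal A(\mathbb R^{d+d'})$. The induced topology is generated by the $\delta_{\sigma,\tau}$ with $\sigma,\tau$ continuous. The same holds for $W^{\infty,p}$, where it suffices to take $\sigma=\|\partial^\alpha\cdot\|_p$ and $\tau=\|\partial^\beta\cdot\|_p$.*

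In [KMR] the Roumieu isomorphism in (a) is only bornological. Part (b) solves the Problem at the end of [KMR, §6] and answers the question following it affirmatively.

The main difficulty in Theorem A is necessity for Gelfand–Shilov classes. Interpolation of derivatives loses decay, so we cannot start by replacing the weights with their minorants. Nor is it clear that multiplication by $e^{itx}$ preserves the class. We apply the assumed inclusion to shears and translates of one nonzero function. This shows that the function obeys log-convex bounds, after which modulation can be used.

## 2. The spaces

We drop the weights from the notation and write $\mathcal B,\mathcal S,W,\mathcal D$. Products and $\mathbb R^d$ carry the maximum norm.

### Definitions

The *basic case* for $\mathcal B$ and $\mathcal S$ is that of real functions on an open subset $U$ of a Banach space $E$, with $U=E$ for $\mathcal S$. For $W$ it is that of Banach-valued functions on $U=E=\mathbb R^d$. For smooth $f$ define, respectively,
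$$\|f\|_\lambda=\sup_{k,x}\frac{\|D^kf(x)\|}{m^\lambda_k},\qquad \sup_{i,k,x}\frac{(1+\|x\|)^i\|D^kf(x)\|}{l^\lambda_i\,m^\lambda_k},\qquad \sup_\alpha\frac{\|\partial^\alpha f\|_p}{m^\lambda_{|\alpha|}}.$$

Iterating $\|g(0)\|\le\int_0^1(\|g\|+\|g'\|)$ and using Hölder's inequality gives
$$\sup_{x\in\mathbb R^d}\|f(x,\cdot)\|_p\le\sum_{\gamma\in\{0,1\}^d}\|\partial_x^\gamma f\|_p.\tag{1}$$
Without the second variable, this is a Sobolev inequality.

The norms $\|\cdot\|_\lambda$ define Banach spaces $X_\lambda$. The basic space is their projective limit in the Beurling case and their inductive limit in the Roumieu case.

The inductive limit is regular, that is, every bounded set is bounded in some step. Indeed, by Grothendieck's theorem a bounded subset of an (LB)-space lies in the closure of a ball of some step. These balls are closed, because $\|\cdot\|_\lambda$ is a supremum of seminorms that are continuous on the limit. Thus all basic spaces are convenient and bornological.

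For general spaces we use *test maps*.

- For $\mathcal B$ and $\mathcal S$, these are $f\mapsto\ell\circ f\circ i_B$. Here $\ell$ is a continuous functional on $G$, and $i_B:E_B\to E$ is the inclusion of the Banach space generated by a closed bounded absolutely convex set $B$.
- For $W$, these are $f\mapsto\pi_\sigma\circ f$. Here $\pi_\sigma:G\to G_\sigma$ is the canonical map into the Banach space associated with a continuous seminorm $\sigma$.

The space $\mathcal A(U,G)$ consists of the maps whose test images all lie in the basic spaces. It carries the initial topology. Its elements are smooth, since smoothness can be tested with the $\ell$ and $i_B$ [KM, 1.8, 2.14]. It is convenient, since a Mackey–Cauchy sequence converges pointwise and each of its test images converges.

Finally, $\mathcal D(\mathbb R^d,G)$ is the strict inductive limit of the closed subspaces of $\mathcal B(\mathbb R^d,G)$ of functions supported in a fixed ball. This limit induces the given topology on each step, and its bounded sets lie in steps.

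For single sequences these are the classes of [KMR]. There the iterated $W$-space is topologized by explicit seminorms. Section 6 shows that the two topologies agree under (MG).

### The iterated space

Call a set $\mathcal F$ of maps $U\times V\to G$ *jointly bounded* if it is a bounded subset of $\mathcal A(U\times V,G)$. Call it *iteratively bounded* if $\mathcal F^\vee$ is a bounded subset of $\mathcal A(U,\mathcal A(V,G))$. The exponential law says exactly that these two properties are equivalent.

**Lemma 1.** *For $\mathcal B$ and $\mathcal S$, each of the two properties holds for $\mathcal F$ if and only if it holds for all sets $\ell\circ\mathcal F\circ(i_B\times i_{B'})$. For $W$ the same is true with the sets $\pi_\sigma\circ\mathcal F$. For $\mathcal D$, each property is equivalent to the same property for $\mathcal B$ together with a common compact support.*

*Proof.* Every bounded subset of $E\times F$ lies in some $B\times B'$. Every continuous functional on $\mathcal A(V,G)$ is a finite sum of continuous functionals that factor through test maps. Likewise, every continuous seminorm is dominated by a finite sum of continuous seminorms that factor through test maps. This proves the first two statements.

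For $\mathcal D$, the statement on joint boundedness is clear. If $\mathcal F$ is iteratively bounded, then $\mathcal F^\vee$ has a common compact support. Its values form a bounded set, so they lie in one step of $\mathcal D(F,G)$. Thus $\mathcal F$ has a common compact support. By Hahn–Banach, the continuous functionals on $\mathcal D(F,G)$ and on $\mathcal B(F,G)$ have the same restrictions to a step. This gives both implications. ∎

In the basic case define mixed norms $\|f\|^\otimes_\lambda$ for $\mathcal B$, $\mathcal S$ and $W$, respectively, by
$$\sup\frac{\|D_1^jD_2^kf(x,y)\|}{m^\lambda_jm^\lambda_k},\quad
\sup\frac{(1+\|x\|)^i(1+\|y\|)^{i'}\|D_1^jD_2^kf(x,y)\|}{l^\lambda_i\,l^\lambda_{i'}\,m^\lambda_jm^\lambda_k},\quad
\sup\frac{\|\partial_x^\alpha\partial_y^\beta f\|_p}{m^\lambda_{|\alpha|}m^\lambda_{|\beta|}}.$$

**Proposition 2.** *In the basic case, for arbitrary weights, $\mathcal F$ is iteratively bounded if and only if it consists of smooth functions and*
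$$[\lambda]:\quad\sup_{f\in\mathcal F}\|f\|^\otimes_\lambda<\infty.\tag{2}$$

*Proof.* Let $X=\mathcal A(V,G)$, with steps $X_\lambda$. If $f^\vee\in\mathcal A(U,X)$, then $f$ is smooth by the smooth exponential law [KM, 3.12], since $X\to C^\infty(V,G)$ is bounded.

Conversely, let $\|f\|^\otimes_\lambda<\infty$. For each $j$, the functions $D_1^jf(x,\cdot)(u_1,\dots,u_j)$ with $x\in U$ and $\|u_\nu\|\le1$ form a bounded subset of $X_\lambda$. For $W$ this uses (1). Taylor's formula with integral remainder then shows that $f^\vee:U\to X_\lambda$ is smooth. In both directions, $D^jf^\vee=(D_1^jf)^\vee$.

*The classes $\mathcal B$ and $\mathcal S$.* We use the Baire argument of [KMR, §3]. Let $\Sigma_\lambda\subseteq X$ consist of all
$$\frac{(1+\|x\|)^i}{l^\lambda_i}\cdot\frac{D^jf^\vee(x)(u_1,\dots,u_j)}{m^\lambda_j},\qquad f\in\mathcal F,\ x\in U,\ i,j\ge0,\ \|u_\nu\|\le1.$$
For $\mathcal B$ omit the first factor. By regularity and monotonicity in $\lambda$, condition (2) says that $[\lambda]$ the set $\Sigma_\lambda$ is bounded in $X$. Iterative boundedness says that, for each $\ell\in X^*$, $[\lambda]$ the set $\ell(\Sigma_\lambda)$ is bounded.

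The first condition implies the second. In the Beurling case the converse holds because weakly bounded sets are bounded. In the Roumieu case, the Fréchet space $X^*$ is the union of the closed absolutely convex sets $\{\ell:\sup_{\Sigma_n}|\ell|\le n\}$. By Baire's theorem one of them is a neighbourhood of zero. The corresponding $\Sigma_n$ is weakly bounded, hence bounded.

*The class $W$.* Let $V=\mathbb R^{d'}$. Replacing a supremum by a sum and using $m^{2\lambda}_k\ge2^km^\lambda_k$ gives
$$\Big\|\,x\mapsto\|\partial^\alpha f^\vee(x)\|_{2\lambda}\Big\|_p\le\sum_\beta\frac{\|\partial_x^\alpha\partial_y^\beta f\|_p}{m^{2\lambda}_{|\beta|}}\le2^{d'}m^\lambda_{|\alpha|}\|f\|^\otimes_\lambda .$$
So (2) implies iterative boundedness. In the Beurling case the converse follows from Fubini's theorem, using the seminorm $\|\cdot\|_\lambda$ on $X$.

In the Roumieu case, suppose (2) fails. For $n\ge1$ choose $f_n\in\mathcal F$ and $\alpha_n,\beta_n$ with
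$$\|\partial_x^{\alpha_n}\partial_y^{\beta_n}f_n\|_p>n\,m^n_{|\alpha_n|}m^n_{|\beta_n|}.$$
Put $\sigma(g)=\sup_n\|\partial^{\beta_n}g\|_p/m^n_{|\beta_n|}$. This seminorm is continuous on each $X_\lambda$, because the terms with $n\ge\lambda$ are at most $\|g\|_\lambda$. Hence it is continuous on $X$. But $\|\sigma\circ\partial^{\alpha_n}f_n^\vee\|_p>n\,m^n_{|\alpha_n|}$. So $\pi_\sigma\circ\mathcal F^\vee$ is bounded in no step, and $\mathcal F$ is not iteratively bounded. ∎

## 3. Majorants and interpolation

### Majorants

Let $\Lambda$ be the set of positive sequences $a$ such that $[\lambda]$ $\sup_ka_k/m^\lambda_k<\infty$. Define $\Lambda_{\mathfrak L}$ likewise. The set $\Lambda$ is nonempty, since it contains $(m_k^{\lambda_k})_k$ whenever $\lambda_k\to0$. It is closed under sums and under $a\mapsto(C^{k+1}a_k)_k$. We often absorb such factors without comment.

For a nonnegative array $e$,
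$$[\lambda]\ \exists C:\ e_{k_1\dots k_r}\le C\,m^\lambda_{k_1}\cdots m^\lambda_{k_r}\quad\Longleftrightarrow\quad\exists a\in\Lambda:\ e_{k_1\dots k_r}\le a_{k_1}\cdots a_{k_r}.\tag{3}$$
Only "$\Rightarrow$" in the Beurling case needs proof. Take $\lambda_n\downarrow0$ with corresponding constants $C_n\ge1$. For any $n_1,\dots,n_r$, the estimate for the largest of them gives $e_{k_1\dots k_r}\le\prod_\nu C_{n_\nu}m^{\lambda_{n_\nu}}_{k_\nu}$. So we may take $a_k=\inf_nC_nm_k^{\lambda_n}$, plus a fixed element of $\Lambda$ to ensure positivity. The same proof works when some factors belong to $\mathfrak L$.

For a positive sequence $a$ and $t>0$, put $h_a(t)=\inf_ka_kt^{-k}$. This function is nonincreasing and at most $a_0$. Explicitly, the minorant is
$$a^c_k=\inf\{a_i^\theta a_j^{1-\theta}:\ k=\theta i+(1-\theta)j,\ 0\le\theta\le1\}.$$
Convex duality (see [M, Ch. I]) gives
$$t^kh_a(t)\le a_k^c,\qquad a^c_k=\sup_{t>0}t^kh_a(t)\ \ (k\ge1),\qquad a^c_ja^c_k\le a_0a^c_{j+k}.\tag{4}$$
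This includes the degenerate case $\liminf a_k^{1/k}=0$, where $h_a=0$ and $a_k^c=0$ for $k\ge1$.

If $a_0\le b_0^2$, then
$$h_a\le h_b^2\quad\Longleftrightarrow\quad\forall j,k:\ a^c_{j+k}\le b^c_jb^c_k\quad\Longleftrightarrow\quad\forall k:\ a^c_{2k}\le b_k^2.\tag{5}$$
To get the second condition from the first, multiply by $t^{j+k}$ and use (4). The second implies the third. The third gives $t^{2k}h_a(t)\le b_k^2$ for all $k$, which is the first.

**Lemma 3.** *The following are equivalent.*

*(i) $\mathfrak M$ satisfies (MG).*

*(ii) For every $a\in\Lambda$ there is $b\in\Lambda$ with $h_a\le h_b^2$.*

*(iii) There is $t_0>0$ such that for every $a\in\Lambda$ there is $b\in\Lambda$ with $h_a\le h_b^2$ on $[t_0,\infty)$.*

*Proof.* Clearly (ii) implies (iii). Assume (iii) and let $a\in\Lambda$ with $h_a\not\equiv0$. Replacing $a$ by $(C^ka_k)$ with $C$ large, we may assume $h_a(t_0)>0$. Then $h_b(t_0)>0$. On $(0,t_0]$ we have $h_a\le a_0$ and $h_b\ge h_b(t_0)$, so a multiple of $b$ satisfies (ii).

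Write $h_\lambda=h_{m^\lambda}$. By (5), condition (i) means $[\lambda,\mu]\ \exists C:\ h_\lambda\le Ch_\mu^2$. In the Roumieu case this is (ii).

Consider the Beurling case. If (i) holds and $a\in\Lambda$, then $b_k=(a^c_{2k})^{1/2}+a_k$ belongs to $\Lambda$, and (5) gives (ii).

If (i) fails, there are $\mu$, a sequence $\mu\ge\lambda_n\downarrow0$ and points $t_n>0$ with
$$h_{\lambda_n}(t_n)>n\,h_\mu(t_n)^2.$$
Then $0<h_{\lambda_n}(t_n)\le h_\mu(t_n)<1/n$, so $t_n\ge t_1$ for large $n$. Hence $h_\lambda(t_1)>0$ for every $\lambda$. This means $(t_1^k)_k\in\Lambda$, so $\Lambda$ contains all geometric sequences.

Put $a_k=\sup_nh_{\lambda_n}(t_n)t_n^k$. For given $\lambda$, the terms with $\lambda_n\le\lambda$ are at most $m_k^\lambda$, and the finitely many others are geometric sequences. So $a\in\Lambda$. But $h_a(t_n)>n\,h_\mu(t_n)^2$, whereas (ii) would give $h_a\le Ch_\mu^2$. ∎

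### Bounded sets

Let $\mathcal V$ be the set of functions $v(r)=h_b(1+r)$ on $[0,\infty)$, with $b\in\Lambda_{\mathfrak L}$. These functions are bounded and nonincreasing. Any two have a common majorant in $\mathcal V$. For $C\ge1$, the function $Ch_b((1+r)/C)$ belongs to $\mathcal V$ and dominates $Cv(r/C)$.

From now on $\|f\|$ denotes the $L^p$ norm for $W$ and the supremum norm otherwise. Let $w\in E\times F$, $u\in E$ and $u'\in F$ range over the unit balls, and put
$$|f|_k=\sup_w\|\partial_w^kf\|,\qquad|f|_{j,k}=\sup_{u,u'}\|\partial_u^j\partial_{u'}^kf\|.$$
The polarization formula gives $\|\partial_{w_1}\cdots\partial_{w_k}f\|\le e^k|f|_k$ for $\|w_\nu\|\le1$, and the corresponding pointwise bound.

By Proposition 2 and (3), the two kinds of boundedness in the basic case are equivalent to the following estimates. They must hold for all $f\in\mathcal F$, with one $a\in\Lambda$ and one $v\in\mathcal V$. For $\mathcal B$ and $W$:
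$$\text{joint: }\ |f|_k\le a_k;\qquad\text{iterative: }\ |f|_{j,k}\le a_ja_k.\tag{6}$$
For $\mathcal S$, with $z=(x,y)$:
$$\text{joint: }\ |\partial_w^kf(z)|\le a_kv(\|z\|);\qquad\text{iterative: }\ |\partial_u^j\partial_{u'}^kf(z)|\le a_ja_k\,v(\|x\|)v(\|y\|).\tag{7}$$

### Two classical inequalities

Both inequalities are recalled in [RS2, §2]. Kolmogorov's inequality on $\mathbb R$ states that
$$\|g^{(k)}\|_\infty\le2\|g\|_\infty^{1-k/n}\|g^{(n)}\|_\infty^{k/n},\qquad 0<k<n.$$
By Hahn–Banach it holds for Banach-valued $g$. Let $f$ be defined on the whole space, with all $|f|_k$ finite. Applying the inequality to $t\mapsto\partial_w^if(\cdot+tw)$ gives
$$\|\partial_w^kf\|\le2\|\partial_w^if\|^\theta\|\partial_w^jf\|^{1-\theta},\qquad k=\theta i+(1-\theta)j,\quad 0\le\theta\le1.\tag{8}$$
Consequently, with each hypothesis assumed for all indices,
$$\begin{aligned}|f|_k\le a_k\ &\Longrightarrow\ |f|_k\le2a_k^c,\\ |f|_{j,k}\le a_ja_k\ &\Longrightarrow\ |f|_{j,k}\le4a^c_ja^c_k,\\ |f|_{2k}\le a_k^2\ &\Longrightarrow\ |f|_{2k}\le2(a^c_k)^2.\end{aligned}\tag{9}$$

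The Cartan–Gorny inequality on $[0,\infty)$ gives, for real $g$,
$$|g^{(k)}(0)|\le4(2e^2)^k\|g\|_\infty^{1/2}\|g^{(2k)}\|_\infty^{1/2}.$$
The function $t\mapsto\|z+tw\|$ is convex, so it is at least $\|z\|$ on one of the half-lines $t\ge0$ and $t\le0$. Applying the inequality on that half-line, we obtain for nonincreasing $v$
$$\forall z:\ |f(z)|\le v(\|z\|)\quad\Longrightarrow\quad|\partial_w^kf(z)|\le4\cdot15^k\,v(\|z\|)^{1/2}\,|f|_{2k}^{1/2}.\tag{10}$$

## 4. Proof of Theorem A

Condition 1 implies condition 2. If $0\ne g\in\mathcal A(\mathbb R)$, then $g\otimes g$ belongs to the iterated space, so condition 2 implies condition 3.

### Condition 4 implies condition 1

By Lemma 1 it suffices to treat the basic case of $\mathcal B$, $W$ and $\mathcal S$.

*The classes $\mathcal B$ and $W$.* If $|f|_{j,k}\le a_ja_k$, then (9) and (4) give
$$|f|_n\le\sum_{j=0}^n\binom nj|f|_{j,n-j}\le4a_02^na_n.\tag{11}$$
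This direction needs no hypothesis on the weights.

Conversely, let $|f|_k\le a_k$. By (9), Lemma 3 and (5), there is $b\in\Lambda$, depending only on $a$, with
$$|f|_{j,k}\le2e^{j+k}a^c_{j+k}\le2e^{j+k}b_jb_k.$$

*The class $\mathcal S$.* Either estimate in (7) implies, with new $a$ and $v$,
$$|f(z)|\le v(\|z\|),\qquad|f|_k\le a_k.\tag{12}$$
For the iterative estimate, use (11) and $v(\|x\|)v(\|y\|)\le v(0)v(\|z\|)$.

We show that (12) implies both estimates in (7). By Lemma 3 for $\mathfrak L$, the square root of an element of $\mathcal V$ has a majorant in $\mathcal V$. By Lemma 3 for $\mathfrak M$, (5) and (9), we have $|f|_{2k}^{1/2}\le b_k^c$ for some $b\in\Lambda$. After absorbing constants into $b$, (10) gives
$$|\partial_w^kf(z)|\le b^c_k\,v_1(\|z\|)$$
with $v_1\in\mathcal V$. This implies the joint estimate.

Now choose $b'\in\Lambda$ with $b^c_{j+k}\le b'_jb'_k$, and $v_2\in\mathcal V$ with $v_1\le v_2^2$. By polarization,
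$$|\partial_u^j\partial_{u'}^kf(x,y)|\le e^{j+k}b'_jb'_k\,v_2(\|x\|)v_2(\|y\|).$$
This is the iterative estimate.

### Condition 3 implies condition 4

Fix $0\ne\varphi\in\mathcal A(\mathbb R^2)$. For $\mathcal D$ we use the norms of $\mathcal B$. In that case every family constructed below has a common compact support.

**Step 1. Jointly bounded sets are iteratively bounded.**

Since $\mathcal A(\mathbb R^2)$ is convenient, a jointly bounded set lies in the unit ball of a Banach space $Z$ that is continuously included in $\mathcal A(\mathbb R^2)$. Each $\|\cdot\|^\otimes_\lambda$ is a supremum of continuous seminorms on $Z$. By condition 3 and Proposition 2, each $f\in Z$ satisfies $[\lambda]$ $\|f\|^\otimes_\lambda<\infty$.

In the Roumieu case, apply Baire's theorem to the closed absolutely convex sets $\{\|f\|^\otimes_n\le n\}$. In the Beurling case, apply it for each $\lambda$ to the sets $\{\|f\|^\otimes_\lambda\le n\}$. It follows that the unit ball of $Z$ satisfies (2).

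**Step 2. For every jointly bounded $\mathcal F$ there is $b\in\Lambda$ with**
$$|f|_{2k}\le b_k^2\qquad(f\in\mathcal F,\ k\ge0).\tag{13}$$

Let $\|w\|=1$, let $w'$ be $w$ rotated by $\pi/2$, and let $s\in[-1,1]$. The maps
$$T(x,y)=xw+y(sw+w')$$
form a compact subset of $GL_2(\mathbb R)$. By (6) and (7), the set of all $f\circ T$ with $f\in\mathcal F$ is jointly bounded. By Step 1 it is iteratively bounded. Estimating $\partial_x^k\partial_y^k(f\circ T)$, we find $b\in\Lambda$ such that
$$\|\partial_w^k(s\partial_w+\partial_{w'})^kf\|\le b_k^2\qquad\text{for all }f,w,s,k.$$

Inside the norm is a polynomial in $s$ of degree at most $k$, whose coefficient of $s^k$ is $\partial_w^{2k}f$. By Chebyshev's inequality and Hahn–Banach, the norm of this coefficient is at most $2^k$ times the supremum of the polynomial on $[-1,1]$. Absorbing $2^k$ gives (13).

**Step 3. In the Gelfand–Shilov case, $\mathfrak L$ satisfies (MG).**

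The class is translation invariant, so we may assume $\varphi(0)=1$. Let $v\in\mathcal V$, and enlarge it so that $\varphi$ satisfies the joint estimate (7) with this $v$. For $z,z_0\in\mathbb R^2$, one of $\|z_0\|$ and $\|z-z_0\|$ is at least $\|z\|/2$. Therefore
$$v(\|z_0\|)\,v(\|z-z_0\|)\le v(0)\,v(\|z\|/2).$$
So the functions $v(\|z_0\|)\varphi(\cdot-z_0)$ form a jointly bounded set. By Step 1 it is iteratively bounded.

Evaluating at $z=z_0=(r,r)$ gives $v(r)\le v_1(r)^2$ for some $v_1\in\mathcal V$ and all $r\ge0$. This is Lemma 3(iii) for $\mathfrak L$, with $t_0=1$.

**Step 4. For some $a\in\Lambda$, the function $\varphi$ satisfies the joint estimate with $a^c$ in place of $a$.**

For $\mathcal B$, $W$ and $\mathcal D$ this is the first line of (9). For $\mathcal S$, Step 2 and the third line of (9) give $|\varphi|_{2k}\le2(b^c_k)^2$. Choose $v\in\mathcal V$ with $|\varphi(z)|\le v(\|z\|)$. Then (10) gives
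$$|\partial_w^k\varphi(z)|\le6\cdot15^k\,b^c_k\,v(\|z\|)^{1/2}.$$
By Step 3, $v^{1/2}$ has a majorant in $\mathcal V$. Take $a_k=6\cdot15^kb_k$.

**Step 5. $\mathfrak M$ satisfies (MG).**

Let $a\in\Lambda$, and enlarge it so that Step 4 holds with this $a$. For $t>0$ put $\varphi_t(x,y)=e^{itx}\varphi(x,y)$. By (4),
$$h_a(t)\sum_{j=0}^n\binom njt^ja^c_{n-j}\le\sum_{j=0}^n\binom nja^c_ja^c_{n-j}\le a_02^na_n.$$
By Leibniz' rule, the real and imaginary parts of the functions $h_a(t)\varphi_t$ form a jointly bounded set. Step 2 gives $b\in\Lambda$ with
$$h_a(t)\,\|\partial_x^{2k}\varphi_t\|\le b_k^2\qquad(t>0,\ k\ge0).$$

Put $t_0=1+2\|\partial_x\varphi\|/\|\varphi\|$, which does not depend on $a$. For $t\ge t_0$ we have $\|\partial_x\varphi_t\|\ge t\|\varphi\|/2$. For $n\ge1$, (8) gives
$$\|\partial_x\varphi_t\|\le2\|\varphi\|^{1-1/n}\|\partial_x^n\varphi_t\|^{1/n}.$$
Hence $\|\partial_x^n\varphi_t\|\ge(t/4)^n\|\varphi\|$ for all $n\ge0$. Taking $n=2k$ and the infimum over $k$ yields
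$$h_a(t)\le\|\varphi\|^{-1}h_b(t/4)^2\qquad(t\ge t_0).$$
The right side equals $h_{b'}(t)^2$, where $b'_k=\|\varphi\|^{-1/2}4^kb_k$. So Lemma 3(iii) holds, and Theorem A is proved. ∎

## 5. Proof of Theorem B, and examples

Condition 3 gives $\|f\|^\otimes_\mu\le C\|f\|_\lambda$ and $\|f\|_{2\mu}\le C\|f\|^\otimes_\lambda$ in the basic case. So it implies condition 1, by Lemma 1 and Proposition 2. Condition 1 implies condition 2.

Assume condition 2. By Proposition 2, the joint and the mixed norms define the same space of functions on $\Omega\times\Omega$. On this space,
$$[\lambda,\mu]\ \exists C:\qquad\|f\|^\otimes_\mu\le C\|f\|_\lambda,\qquad\|f\|_\mu\le C\|f\|^\otimes_\lambda.\tag{14}$$
In the Beurling case this follows from the closed graph theorem for Fréchet spaces. In the Roumieu case it follows from the Baire argument of Step 1, applied to the Banach steps of both scales.

Fix $j,k$. Let $I$ be a component of $\Omega$, with left endpoint $\xi$. Put
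$$f(x,y)=\frac{(x-\xi)^j(y-\xi)^k}{j!\,k!}\quad\text{on }I\times I,$$
and $f=0$ on the rest of $\Omega\times\Omega$. Only finitely many partial derivatives of $f$ are nonzero. As $|I|\to0$, all of them tend uniformly to zero except $\partial_x^j\partial_y^kf$, which equals $1$ on $I\times I$. Thus
$$\|f\|^\otimes_\lambda\to\frac1{m^\lambda_jm^\lambda_k},\qquad\|f\|_\lambda\to\binom{j+k}j\frac1{m^\lambda_{j+k}}.$$
Since $1\le\binom{j+k}{j}\le2^{j+k}$, (14) gives condition 3 with $2\mu$ in place of $\mu$. ∎

**Example 1: moderate growth of $M$ itself is not necessary.** Let $M_k=k!$ when $k$ is $0$ or a power of $2$, and let $M_k\ge k!$ be arbitrary otherwise. For $k\ge1$, the minorant of $k!M_k$ lies between $k!^2$ and $(2k)^{2k}$, so (MG) holds. Thus (EL) holds on whole spaces. If the free terms grow fast enough, Theorem B shows that it fails on $\Omega$.

**Example 2: log-convexity is not necessary, even for all open sets.** Let $\psi(t)$ be twice the distance from $t$ to the set of perfect squares. Put $M_0=1$ and $M_k=\exp(k\psi(\log k))$. The exponent is a quasi-additive function of the kind used by Kalton and Peck [KP]. Since $\psi$ is $2$-Lipschitz, for $j,k\ge1$,
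$$\Big|\log\frac{M_{j+k}}{M_jM_k}\Big|\le2j\log\Big(1+\frac kj\Big)+2k\log\Big(1+\frac jk\Big)\le2(j+k).$$
So the conditions of Theorem B hold.

However, $\frac1k\log(k!M_k)=\log k+\psi(\log k)+O(1)$ has arbitrarily large drops. For a positive log-convex sequence $a$, the sequence $(a_k/a_0)^{1/k}$ is nondecreasing. Hence $M$ is not equivalent, up to geometric factors, to any weakly log-convex sequence.

**Example 3: Braun–Meise–Taylor classes.** For a weight function $\omega$, let $\phi^*$ be the Young conjugate of $t\mapsto\omega(e^t)$. The associated matrix [RS1] is given by $k!M^\lambda_k=\exp(\phi^*(\lambda k)/\lambda)$. Each $m^\lambda$ is log-convex, and $m^\lambda_{2k}\le(m^{2\lambda}_k)^2$. By (4) and (5), the weight conditions in Theorems A and B hold for every $\omega$.

## 6. Proof of Theorem C

A nonzero $f\in\mathcal A(\mathbb R)$ has $f'\ne0$. By (8), $\|f^{(k)}\|_p\ge\varepsilon^{k+1}$ for some $\varepsilon>0$. So $\Lambda$ contains all geometric sequences.

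For $W^{\infty,p}$, let $\Lambda$ be the set of all positive sequences. Then the description of jointly bounded sets in (6) and Lemma 3(ii) both hold. Lemma 4 and the proof of (b) therefore apply to this class too.

### A dyadic description of the topology

Fix a real even $\chi\in C_c^\infty$ that equals $1$ on $\{|\xi|\le1\}$ and is supported in $\{|\xi|\le2\}$, where $|\xi|$ is the Euclidean norm. Let $S_i$ be the Fourier multiplier with symbol $\chi(2^{-i}\xi)$. Put $\Delta_0=S_0$ and $\Delta_i=S_i-S_{i-1}$ for $i\ge1$. These operators are uniformly bounded on $L^p$, and $S_{i+1}\Delta_i=\Delta_i$. On $\mathbb R^d\times\mathbb R^{d'}$ put $\Delta_{ij}=\Delta_i\otimes\Delta_j$.

We use Bernstein's inequalities [BCD, Lemma 2.1]. There is a constant $C$, independent of $i$ and $k$, such that
$$\begin{aligned}|g|_k&\le C^{k+1}2^{ik}\|g\|_p&&\text{if }\operatorname{supp}\hat g\subseteq\{|\xi|\le2^{i+2}\},\\ 2^{ik}\|g\|_p&\le C^{k+1}|g|_k&&\text{if }\operatorname{supp}\hat g\subseteq\{2^{i-1}\le|\xi|\le2^{i+2}\}.\end{aligned}\tag{15}$$
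They are proved by convolution with scalar $L^1$ kernels, so they hold for Banach-valued $g$.

Call a positive sequence $\rho$ *admissible* if $\sup_i\rho_ih_a(2^i)<\infty$ for every $a\in\Lambda$. Constants and $(2^i)_i$ are admissible. Sums of admissible sequences are admissible, and so are products, by Lemma 3(ii). Put
$$q_\rho(f)=\sup_i\rho_i\|\Delta_if\|_p,\qquad Q_\rho(f)=\sup_{i,j}\rho_i\rho_j\|\Delta_{ij}f\|_p.$$
The next lemma is a dyadic version of the projective descriptions that go back to Komatsu; compare [DV].

**Lemma 4.** *Let $G$ be a Banach space. As $\rho$ ranges over the admissible sequences, the $q_\rho$ generate the topology of $\mathcal A(\mathbb R^d,G)$, and the $Q_\rho$ generate that of $\mathcal A(\mathbb R^{d+d'},G)$. The series $f=\sum_i\Delta_if$ and $f=\sum_{i,j}\Delta_{ij}f$ converge in the respective spaces.*

*Proof.* On a bounded set, (15) gives some $a\in\Lambda$ with
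$$\|\Delta_if\|_p\le h_a(2^i),\qquad\text{respectively}\qquad\|\Delta_{ij}f\|_p\le h_a(2^{\max(i,j)}).$$
To cover the lowest frequency block, add a constant sequence to $a$. By Lemma 3, the second bound is at most $h_b(2^i)h_b(2^j)$ for some $b\in\Lambda$. So $q_\rho$ and $Q_\rho$ are bounded on bounded sets. They are continuous because the spaces are bornological.

Conversely, for a continuous seminorm $q$ on either space, put
$$\kappa_i(q)=1+\sup\{q(g):\ \|g\|_p\le1,\ \operatorname{supp}\hat g\subseteq\{|\xi|\le2^{i+2}\}\}.$$
This is finite by (15), since $\Lambda$ contains the geometric sequences. For such $g$ and any $a\in\Lambda$, (15) gives $|h_a(2^i)g|_k\le C^{k+1}a_k$, uniformly in $i$. Hence $\kappa(q)$ is admissible.

With $\rho_i=2^i\kappa_i(q)$ we get
$$q(\Delta_if)\le2^{-i}q_\rho(f),\qquad\text{respectively}\qquad q(\Delta_{ij}f)\le2^{-i-j}Q_\rho(f).$$
Since $q$ was arbitrary, the families $(2^i\Delta_if)$ and $(2^{i+j}\Delta_{ij}f)$ are bounded. So the series converge by Mackey completeness. Their sum is $f$, as it is in $L^p$. Summing gives $q\le2q_\rho$, respectively $q\le4Q_\rho$. ∎

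### Proof of (a)

By Lemma 4, the seminorms $g\mapsto q_\rho(\pi_\sigma g)$ generate the topology of $\mathcal A(\mathbb R^{d'},G)$. Apply Lemma 4 again, with the Banach spaces associated with these seminorms as targets. Convolution in $x$ commutes with bounded linear maps of the target. So the topology of the iterated space is generated by
$$N_{\rho,\sigma}(f)=\sup_i\rho_i\Big\|\,x\mapsto\sup_j\rho_j\|\Delta_{ij}(\pi_\sigma f)(x,\cdot)\|_p\Big\|_p.$$
Put $\rho'_i=2^i\rho_i$. Fubini's theorem, and bounding the inner supremum by a sum, give
$$Q_\rho(\pi_\sigma f)\le N_{\rho,\sigma}(f)\le2Q_{\rho'}(\pi_\sigma f).$$
Together with Theorem A, this proves that (EL) is topological.

Now let $G=\mathbb R^n$, let $M$ be a single sequence, and put $m_k=k!M_k$. In the Beurling case, [KMR] uses the topology of the mixed norms. This is a Fréchet topology with the same bounded sets as the joint space, so the two topologies agree.

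In the Roumieu case, the topology of [KMR] is generated by
$$R_r(f)=\sup_{\alpha,\beta}r_{|\alpha|}r_{|\beta|}\frac{\|\partial_x^\alpha\partial_y^\beta f\|_p}{m_{|\alpha|}m_{|\beta|}},\qquad r_k>0,\quad r_k^{1/k}\to0.$$
By Theorem A and Proposition 2, these seminorms are bounded on jointly bounded sets. Hence they are continuous on $\mathcal A(\mathbb R^{d+d'},G)$.

It remains to dominate each $Q_\rho$ by some $R_r$. By (15), with a larger $C$,
$$\|\Delta_ig\|_p\le C^{k+1}2^{-ik}\max_{|\alpha|=k}\|\partial^\alpha g\|_p\qquad\text{if }i\ge1\text{ or }k=0.\tag{16}$$
Since $(2^i\rho_i)$ is admissible, for every $\nu\ge1$ we have
$$\rho_i\inf_kC^{k+1}2^{-ik}\nu^km_k\to0\qquad(i\to\infty).$$
So there are integers $1\le\nu_i\to\infty$ and $k_i\ge0$, with $k_0=0$, such that
$$A:=\sup_i\rho_i\,C^{k_i+1}2^{-ik_i}\nu_i^{k_i}m_{k_i}<\infty.$$
Let $r_k$ be the largest of $1/k!$ and the numbers $\nu_i^{-k}$ with $k_i=k$. Then $r_k^{1/k}\to0$, because $\nu_i\to\infty$. Applying (16) in $x$ with $k=k_i$ and in $y$ with $k=k_j$ gives $Q_\rho\le A^2R_r$.

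### Proof of (b)

We use two standard properties of the Chevet–Saphar seminorms [DF]. First, if linear maps $P,P'$ satisfy $\sigma\circ P\le\sigma'$ and $\tau\circ P'\le\tau'$, then
$$\delta_{\sigma,\tau}\circ(P\otimes P')\le\delta_{\sigma',\tau'}.$$
This is immediate from the definition.

Second, on $L^p\otimes L^p$ with the $L^p$ norms, $\delta(u)=\|u\|_p$. For "$\ge$", take $\gamma$ proportional to $(g_\nu(y))_\nu$ and integrate in $y$. For "$\le$", note that the product in the definition equals $\|u\|_p$ when the $f_\nu$ are normalized indicator functions of disjoint sets. The general case follows by approximating the $f_\nu$ by simple functions.

Let $u\in\mathcal A(\mathbb R^d)\otimes\mathcal A(\mathbb R^{d'})$. Applying these properties to the maps $\rho_i\Delta_i$ and $\rho_j\Delta_j$ into $L^p$ gives
$$Q_\rho(u)\le\delta_{q_\rho,q_\rho}(u).$$

Conversely, let $\sigma,\tau$ be continuous seminorms. Since $u$ is a finite sum of elementary tensors, Lemma 4 shows that $\sum_{i,j\le N}\Delta_{ij}u\to u$ with respect to $\delta_{\sigma,\tau}$. Moreover,
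$$\Delta_{ij}u=(S_{i+1}\otimes S_{j+1})\Delta_{ij}u,\qquad\sigma(S_{i+1}g)\le C\kappa_i(\sigma)\|g\|_p\quad(g\in L^p),$$
and likewise for $\tau$. Put $\rho_i=2^i(\kappa_i(\sigma)+\kappa_i(\tau))$. The two properties now give
$$\delta_{\sigma,\tau}(u)\le C^2\sum_{i,j}\kappa_i(\sigma)\kappa_j(\tau)\|\Delta_{ij}u\|_p\le4C^2Q_\rho(u).$$
By Lemma 4 the two topologies agree.

For density, let $f\in\mathcal A(\mathbb R^{d+d'})$. Approximate $\Delta_{ij}f$ in $L^p$ by elements of $L^p\otimes L^p$, and apply $S_{i+1}\otimes S_{j+1}$. By (15), the resulting tensors belong to $\mathcal A(\mathbb R^d)\otimes\mathcal A(\mathbb R^{d'})$ and converge to $\Delta_{ij}f$ in $\mathcal A(\mathbb R^{d+d'})$. Density follows from Lemma 4.

Finally, for $W^{\infty,p}$ take $\sigma=\|\partial^\alpha\cdot\|_p$ and $\tau=\|\partial^\beta\cdot\|_p$. By duality, the resulting $\delta_{\sigma,\tau}$ are exactly the seminorms proposed in [KMR, §6]. We have shown that they are continuous for the induced topology. They dominate $\|\partial_x^\alpha\partial_y^\beta u\|_p$ by the two properties above, so they generate it. ∎

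## References

[BCD] H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.

[DF] A. Defant, K. Floret, *Tensor Norms and Operator Ideals*, North-Holland, 1993.

[DNV1] A. Debrouwere, L. Neyt, J. Vindas, *The nuclearity of Gelfand–Shilov spaces and kernel theorems*, arXiv:1910.09944.

[DNV2] A. Debrouwere, L. Neyt, J. Vindas, *On the inclusion relations between Gelfand–Shilov spaces*, arXiv:2407.06126.

[DV] A. Debrouwere, J. Vindas, *A projective description of generalized Gelfand–Shilov spaces of Roumieu type*, arXiv:1710.11598.

[KM] A. Kriegl, P. W. Michor, *The Convenient Setting of Global Analysis*, Amer. Math. Soc., 1997.

[KMR] A. Kriegl, P. W. Michor, A. Rainer, *The exponential law for spaces of test functions and diffeomorphism groups*, arXiv:1411.0483.

[KMR2] A. Kriegl, P. W. Michor, A. Rainer, *The convenient setting for Denjoy–Carleman differentiable mappings of Beurling and Roumieu type*, Rev. Mat. Complut. 28 (2015), 549–597.

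[KP] N. J. Kalton, N. T. Peck, *Twisted sums of sequence spaces and the three space problem*, Trans. Amer. Math. Soc. 255 (1979), 1–30.

[M] S. Mandelbrojt, *Séries adhérentes, régularisation des suites, applications*, Gauthier-Villars, 1952.

[N] N. Nikitin, *Exponential laws for weighted function spaces and regularity of weighted mapping groups*, arXiv:1512.07211.

[RS1] A. Rainer, G. Schindl, *Composition in ultradifferentiable classes*, Studia Math. 224 (2014), 97–131.

[RS2] A. Rainer, G. Schindl, *Interpolation of derivatives and ultradifferentiable regularity*, arXiv:2312.07020.

[S] G. Schindl, *The convenient setting for ultradifferentiable mappings of Beurling- and Roumieu-type defined by a weight matrix*, arXiv:1412.6165.
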